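\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\emph{Proof}: }{\hfill$\Box$\par\medskip}
\newenvironment{remark}{\noindent\textbf{\emph{Remark}}: }{\par\medskip}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\title{A short proof of Leducq's bounds on the covering radius\\ of first order generalized Reed-Muller codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}

The covering radius of a first order Reed-Muller code measures how far a function can be from all affine functions. This note gives a short proof of the two main theorems of Leducq \cite{LED} on this quantity.

\medskip
Fix a prime power $q$ and an integer $m\geq1$. We write $B_m^q$ for the space of functions $\F{q}^m\to\F{q}$ and $d$ for the Hamming distance on it. The generalized Reed-Muller code $R_q(r,m)$ consists of the functions given by polynomials of total degree at most $r$. The covering radius of $R_q(1,m)$, and its covering radius inside $R_q(2,m)$, are
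$$\rho(1,m)=\max_{f\in B_m^q}d(f,R_q(1,m)),\qquad \rho_2(1,m)=\max_{f\in R_q(2,m)}d(f,R_q(1,m)).$$
Leducq extended the classical binary results (see \cite{HKM,COH}) to every finite field as follows.\footnote{The statements in \cite{LED} also allow $m=0$. Both radii are then $0$ while the formulas give $(q-2)/q$, so this value has to be excluded when $q>2$.}

\begin{theorem}\label{rho2}For every prime power $q$ and every $m\geq1$,
$$\rho_2(1,m)=(q-1)q^{m-1}-q^{\lceil\frac m2\rceil-1}.$$\end{theorem}

\begin{theorem}\label{bound}For every prime power $q$ and every $m\geq1$,
$$(q-1)q^{m-1}-q^{\lceil\frac m2\rceil-1}\leq\rho(1,m)\leq(q-1)q^{m-1}-q^{\frac m2-1}.$$\end{theorem}

The two bounds coincide when $m$ is even. In that case Ryabov \cite{RYA} describes the extremal quadratic functions for $q>2$. For odd $m$, Schmidt \cite{SCH} shows that the term $q^{\frac m2-1}$ is asymptotically sharp for a set of characteristics of density one.

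\medskip
The proof in \cite{LED} starts from the classification of quadratic forms and counts the zeros of each type. It then follows the rank and the type through homogenization, case by case. A shorter route to the lower bound is outlined in the introduction of \cite{SCH}: one settles $m=1$ and $m=2$, and then applies a recursion from $m$ to $m+2$ proved in \cite{LED}. That route does not give theorem \ref{rho2} for odd $m\geq3$.

Our proof rests on two observations. First, $q^{m-1}+q^{\lceil m/2\rceil-1}$ is the \emph{degree} of a polynomial in one variable which maps $\F{q^m}$ to $\F{q}$, and affine functions have smaller degree. The lower bound therefore only says that a polynomial has no more roots than its degree. Second, the matching upper bound for $\rho_2(1,m)$ comes from the general upper bound by \emph{rounding}, because the weights in $R_q(2,m)$ are multiples of $q^{\lceil m/2\rceil-1}$. We use no classification, rank or character sum, and we never separate cases by the parity of $m$ or of $q$.

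\medskip
The tools are known, and our contribution is to combine them for this problem. The second moment argument is due to Helleseth, Kl{\o}ve and Mykkeltveit \cite{HKM} for $q=2$ and to Leducq in general. We only shorten it, with the device behind the Bhatia-Davis inequality \cite{BD}. Our polynomial gives a word of a BCH code studied by Ding, Fan and Zhou \cite{DFZ}, and by Gold and Kasami for $q=2$. Counting its roots is an instance of the BCH bound, and using a larger code to bound a covering radius is the idea of the supercode lemma \cite{COH}. The divisibility is the degree two case of Ax's theorem \cite{AX}. None of these results is assumed below. We need only two basic facts on finite fields (see \cite{LN}):
\begin{enumerate}
\item[(F1)] every $\F{q}$-linear map $\F{q^m}\to\F{q}$ has the form $x\mapsto\sum_{i=0}^{m-1}(ax)^{q^i}$ with $a\in\F{q^m}$;
\item[(F2)] $\sum_{t\in\F{q}}t^e=0$ for $0\leq e<q-1$, where $0^0=1$.
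\end{enumerate}

Part \ref{upper} treats the upper bound, part \ref{zeros} proves the two observations, and part \ref{main} deduces the theorems. Part \ref{three} is a complement for $q=3$, where a computer calculation of \cite{LED} is replaced by a check by hand.

\section{An upper bound for all functions}\label{upper}

It is convenient to compare the number of zeros of a function with its average value.

\begin{definition}If $u$ is a function from a finite set $A$ to $\F{q}$, with $N(u)$ zeros, we put
$$S(u)=qN(u)-\mathrm{Card}(A).$$
For $f\in B_m^q$, we put $M(f)=\max\{S(f+\ell):\ell\in R_q(1,m)\}$.\end{definition}

Thus a zero of $u$ contributes $q-1$ to $S(u)$, and any other point contributes $-1$. Since $f+\ell$ has weight $q^m-N(f+\ell)$,
\begin{equation}\label{dist}d(f,R_q(1,m))=(q-1)q^{m-1}-\frac{M(f)}{q}.\end{equation}

\begin{proposition}\label{var}Every $f\in B_m^q$ satisfies $M(f)\geq q^{m/2}$.\end{proposition}

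\begin{proof}Choose $\ell\in R_q(1,m)$ uniformly at random, and write $S=S(f+\ell)$ and $M=M(f)$. For $x\neq y$, the linear map $\ell\mapsto(\ell(x),\ell(y))$ is onto $\F{q}^2$, so the values of $f+\ell$ are uniform and pairwise independent. Each of the $q^m$ contributions to $S$ has mean $0$ and variance $q-1$. Hence
$$\mathbb{E}[S]=0,\qquad\mathbb{E}[S^2]=(q-1)q^m,$$
and in particular $M\geq0$. The $q$ numbers $S(f+\ell+b)$, $b\in\F{q}$, have sum $0$ and are all at most $M$, so $-(q-1)M\leq S\leq M$. Therefore
$$0\leq\mathbb{E}\big[(M-S)(S+(q-1)M)\big]=(q-1)(M^2-q^m),$$
as required.\end{proof}

\section{Zeros of quadratic functions}\label{zeros}

We first construct a quadratic function which keeps few zeros whatever affine function is added to it.

\begin{proposition}\label{roots}There exists $f\in R_q(2,m)$ with $M(f)\leq q^{\lceil m/2\rceil}$.\end{proposition}

\begin{proof}Identify $\F{q}^m$ with $\F{q^m}$ by choosing a basis. Put $k=\lceil m/2\rceil$ and
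\begin{equation}\label{poly}f(x)=\sum_{\substack{0\leq i\leq j\leq m-1\\ j-i\equiv\pm k\ (\mathrm{mod}\ m)}}x^{q^i+q^j},\end{equation}
each pair $(i,j)$ being counted once. For $x\in\F{q^m}$, raising to the power $q$ adds $1$ to both indices modulo $m$, which permutes the terms. So $f$ takes its values in $\F{q}$. Each map $x\mapsto x^{q^i}$ is $\F{q}$-linear, so $f$ is a quadratic form in the coordinates of $x$, with coefficients in $\F{q^m}$. Applying an $\F{q}$-linear projection of $\F{q^m}$ onto $\F{q}$ to these coefficients does not change the values of $f$. Hence $f\in R_q(2,m)$.

In (\ref{poly}) we have $j\leq m-1$ and $j-i\geq m-k$, so the leading term is given by $(i,j)=(k-1,m-1)$. Thus, as a polynomial in $x$, $f$ has degree $q^{m-1}+q^{k-1}$. By (F1), each $\ell\in R_q(1,m)$ is a polynomial in $x$ of degree at most $q^{m-1}$. So $f+\ell$ also has degree $q^{m-1}+q^{k-1}$, and it has at most that many roots. This means that $S(f+\ell)\leq q^k$.\end{proof}

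The next proposition provides the rounding. It is not needed for theorem \ref{bound}.

\begin{proposition}\label{div}If $f\in R_q(2,m)$, then $q^{\lceil m/2\rceil}$ divides $S(f)$.\end{proposition}

\begin{proof}We use induction on $m$. The cases $m=1,2$ are clear from $S(f)=qN(f)-q^m$.

Let $m\geq3$, and let $Q$ be the homogeneous part of degree $2$ of $f$, possibly zero. Then $Q(v)=0$ for some $v\neq0$, by the usual Chevalley-Warning argument. Indeed, each monomial of $Q^{q-1}$ has degree $2(q-1)<m(q-1)$, hence some exponent smaller than $q-1$. So $\sum_{v\in\F{q}^m}Q(v)^{q-1}=0$ by (F2), whereas this sum would be $-1$ if $Q$ vanished only at $0$.

Take $v$ as the last vector of a basis. The square of the last coordinate then has coefficient $0$, so
$$f(x,y)=g(x)+y\,h(x),\qquad x\in\F{q}^{m-1},\ y\in\F{q},$$
with $\deg g\leq2$ and $\deg h\leq1$. Let $H=\{x:h(x)=0\}$. For $x\notin H$, the function $y\mapsto f(x,y)$ has exactly one zero, so it contributes $0$ to $S(f)$. For $x\in H$, it is constant, equal to $g(x)$. Hence
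\begin{equation}\label{line}S(f)=q\,S(g|_H).\end{equation}
If $H$ is empty, this is $0$. Otherwise $H$ is an affine space of dimension $m-1$ or $m-2$, and $q^{\lceil m/2\rceil-1}$ divides $S(g|_H)$ by induction.\end{proof}

\section{Proof of theorems \ref{rho2} and \ref{bound}}\label{main}

By (\ref{dist}), proposition \ref{var} gives the upper bound of theorem \ref{bound}, and proposition \ref{roots} gives the lower bound.

If $f\in R_q(2,m)$, then $M(f)$ is positive by proposition \ref{var}, and it is a multiple of $q^{\lceil m/2\rceil}$ by proposition \ref{div}. So $M(f)\geq q^{\lceil m/2\rceil}$, and proposition \ref{roots} shows that equality occurs. By (\ref{dist}), this is theorem \ref{rho2}.\hfill$\Box$

\medskip
\begin{remark}The function (\ref{poly}) is at distance exactly $\rho_2(1,m)$ from $R_q(1,m)$. For even $m$, it therefore attains the covering radius $\rho(1,m)$.\end{remark}

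\section{The values of $\rho(1,3)$ and $\rho(1,5)$ for $q=3$}\label{three}

The two statements of this part are also due to Leducq, who found the function below with Magma. We verify its distance to the code directly.

\begin{theorem}\label{rho3}If $q=3$, then $\rho(1,3)=16$.\end{theorem}

\begin{proof}Theorem \ref{bound} gives $\rho(1,3)\leq18-\sqrt3<17$. Let
$$f=y^2+xy+y^2z+xyz+y^2z^2+x^2z^2,\qquad\ell=ax+by+cz+e.$$
We must show that $f+\ell$ has at most $11$ zeros. Its restrictions to the planes $z=0,1,-1$ are
$$\begin{array}{ll}(y+a)(x+y+b-a)+t_0,\qquad&t_0=e+a^2-ab,\\[2pt]
(x-b)(x-y+a+b)+t_1,&t_1=e+c+ab+b^2,\\[2pt]
(x-a)^2+(y-b)^2+t_2,&t_2=e-c-a^2-b^2.\end{array}$$
On $\F{3}^2$, the function $uv+t$ has $5$ zeros if $t=0$ and $2$ otherwise. The function $u^2+v^2+t$ has $1$ zero if $t=0$ and $4$ otherwise. Now $t_0+t_1+t_2=0$. If $t_0=t_1=0$, then $t_2=0$ and there are $5+5+1=11$ zeros. In every other case there are at most $5+2+4=11$.\end{proof}

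\begin{corollary}If $q=3$ and $m\geq3$ is odd, then $\rho(1,m)\geq2\cdot3^{m-1}-2\cdot3^{(m-3)/2}$. Moreover $\rho(1,5)=156$.\end{corollary}

\begin{proof}As in \cite{LED}, we pass from $f\in B_m^q$ to $F(x,u,v)=f(x)+uv$. Identity (\ref{line}) holds for arbitrary functions $g$ and $h$. Applied to the variable $v$, it gives
$$S\big(F+\ell(x)+au+bv\big)=q\,S(f+\ell-ab),$$
so $M(F)=qM(f)$. The function of theorem \ref{rho3} has $M=6$. By iteration we obtain a function of $m$ variables with $M=6\cdot3^{(m-3)/2}$, and (\ref{dist}) gives the inequality. For $m=5$ this lower bound is $156$, while theorem \ref{bound} gives $\rho(1,5)\leq162-3\sqrt3<157$.\end{proof}

\end{document}
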